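# Optimal quantum simulation of parity-time symmetry breaking on a many-qubit processor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parity-time ($\mathcal{PT}$) symmetry breaking has been simulated on quantum processors with circuits compiled from the classical solution of the dynamics, a procedure restricted to a few qubits. Here we give a dilation that needs no such solution and keeps the postselection probability of the compiled circuits for any number of qubits. We prove that its cost near an exceptional point of any fixed order is optimal, up to a constant factor, jointly in the evolution time, the distance to the transition, the accuracy and the postselection probability. For a $\mathcal{PT}$-symmetric qubit whose gain is set by a many-qubit register, we also obtain the exact optimal decay rate of the postselection probability for circuits whose length is proportional to the simulated time.

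## Introduction

A Hamiltonian with $\mathcal{PT}$ symmetry can have a real spectrum without being Hermitian [1]. The symmetry breaks at exceptional points, where eigenvectors merge and the dynamics becomes critical [2]. A closed system can imitate this dynamics by dilation, that is, by adding an ancilla and postselecting on its state [3,4]. Dogra, Melnikov and Paraoanu [5] brought this method to a superconducting processor and followed populations, distinguishability and entanglement across the transition. Later experiments used variational circuits [6] and similarity transformations [7], and reached a third-order exceptional point [8].

However, the circuit of Ref. [5] is obtained by solving the Schrödinger equation classically and decomposing the result into gates. For $N$ interacting non-Hermitian qubits both steps are in general exponential in $N$. The algorithms that avoid this step fall mainly into two groups. The first shifts the Hamiltonian until it is purely lossy [9–13]. The postselection probability then decays exponentially in time, at a rate set by the gain, even in the unbroken phase. The second group reduces the evolution to a linear system [14–19], and pays instead with longer circuits when the propagator grows. Lower bounds are known for dissipative generators [11,13] and in terms of non-normality [20]. To our knowledge, the best possible compromise between circuit length and postselection near an exceptional point has not been determined.

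Here we determine this compromise, with matching constructions and lower bounds. Our starting point is the qubit Hamiltonian of Ref. [5], with $\hbar=1$,

$$H_{\rm q}(r)=\sigma_x+ir\sigma_z,\qquad e^{-iH_{\rm q}t}=\cos(\omega t)\,\mathbb I-i\frac{\sin\omega t}{\omega}H_{\rm q},\qquad \omega=\sqrt{1-r^2}. \tag{1}$$

As $r$ approaches the exceptional point $r=1$, the propagator oscillates faster and faster *as a function of $r$*. The amplitudes of a circuit of given length have a limited bandwidth in $r$, so they must superoscillate. Superoscillations are known to be exponentially weak [21], and in a dilation this weakness is paid for in postselection.

We first construct the dilation and show that it is optimal near exceptional points. We then compute the exact postselection exponent for a many-qubit extension of Eq. (1). Finally, we show that the cost remains even if only the populations measured in Ref. [5] are required. All results are analytical and are proved in Methods.

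## Results

The Hamiltonian is supplied as a block encoding, a unitary $O$ with $\langle0|O|0\rangle=H$, in units where $\|H\|\le1$. For a sum of Pauli strings, $O$ is built directly from the list of terms [22]. A *query* is one use of $O$ or $O^\dagger$, possibly controlled.

A *simulator* for a class of Hamiltonians is a circuit $U$ made of $Q$ queries and of gates independent of $H$, such that

$$\big\|\alpha\,\langle0|U|0\rangle_{\rm a}-e^{-iHt}\big\|\le\epsilon \tag{2}$$

for every $H$ in the class and every block encoding of it. The index a denotes the ancillas. Postselection succeeds with probability $\|e^{-iHt}\psi\|^2/\alpha^2$, up to the error, so we call $\alpha$ the *overhead*. Equation (2) also covers inputs entangled with spectator qubits. The compiled dilation of Ref. [5] has $\alpha^2=1+\eta_0^2=f\max_{s\le t}\|e^{-iHs}\|^2$, with $f=1.01$ in the experiment.

### Dilation without a classical solution

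Suppose that we know only a nondecreasing envelope $m(s)\ge1$ with

$$\|e^{-iHs}\|\le m(s),\qquad 0\le s\le t. \tag{3}$$

**Result 1.** *Fix $f>1$. Let $t\ge1$, $\alpha\ge\sqrt f\,m(t)$ and $0<\epsilon\le\alpha/2$. Choose any $\gamma\in[0,1]$ with $\beta=\alpha e^{-\gamma t}\ge1$. The class (3) has a simulator with*

$$Q=O\!\left[\Big(\beta+m_1+\frac{m_2^2}{\beta}\Big)\ln\frac\alpha\epsilon\right],\qquad m_p=\Big(\int_0^t m(s)^pe^{-p\gamma s}ds\Big)^{1/p}. \tag{4}$$

*It adds $O(\ln(t\alpha^2/\epsilon))$ ancillas, and the number of other gates per query is linear in the total number of ancillas. The constants depend only on $f$.*

The overhead of Ref. [5] is therefore available for any number of qubits, on both sides of the transition. The construction belongs to the linear-system family and uses the preconditioning ideas of Refs. [17,23]. At $\gamma=0$ its cost is linear in $t\,m(t)$, as for recent solvers [17,18], and we do not claim this scaling as new. What we need from Eq. (4) is that the overhead can be tuned without losing any logarithmic factor.

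### Optimal cost near an exceptional point

The neighbourhood of an exceptional point of order $n$ is described by the envelope

$$m(s)=K\,[1+\min(s,T)]^{n-1}e^{\kappa s}. \tag{5}$$

The time $T$ diverges at the transition, and $\kappa$ is the growth rate in the broken phase. After a rescaling of time, the qubit (1) has $n=2$, with $T$ proportional to the recurrence or decay time measured in Ref. [5] (Supplementary Note 1).

**Result 2.** *Fix $n\ge2$ and a sufficiently large $K$. There is a constant $C_0$ with the following property. Let $0\le\kappa\le1/8$, $0<\epsilon\le e^{\kappa t}$ and $\alpha=e^{A}m(t)$, with $A\ge1$ and $\min(T,t/A)\ge C_0$. For the $\mathcal{PT}$-symmetric Hamiltonians on $N\ge2+\log_2n$ qubits that obey Eqs. (3) and (5), the smallest number of queries of a simulator is*

$$Q=\Theta\!\left[\frac tA\,\min\!\Big(T,\frac tA\Big)^{n-1}\ln\frac\alpha\epsilon\right]. \tag{6}$$

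*The constants depend only on $n$ and $K$.*

This is our main result, and it has three consequences.

First, the simulator itself slows down critically. At $A=1$ the cost per unit time grows as $T^{n-1}\ln(\alpha/\epsilon)$ when the transition is approached. At the exceptional point the total cost is $\Theta(t^n\ln(\alpha/\epsilon))$.

Second, shorter circuits have a definite price. For $T=\infty$, $\kappa=0$, fixed $\epsilon$ and $\ln t\le A\le t/C_0$, Eq. (6) reads

$$\ln\alpha=\Theta\big[(t^n/Q)^{1/(n-1)}\big]. \tag{7}$$

The two groups of algorithms mentioned in the Introduction correspond to the two ends of this curve.

Third, time and accuracy multiply even in the unbroken phase. For $n=2$, $\kappa=0$, $A=1$ and $T\le t$, our test Hamiltonians have real spectra and eigenbases of condition number $O(T)$. They require $\Omega(Tt\ln(T/\epsilon))$ queries, whereas $O(t+\ln(1/\epsilon))$ suffice for Hermitian ones [22]. This supplies, for simulators in the sense of Eq. (2), the lower bound in terms of the condition number that Low and Su suggested [16]. For dissipative generators, a product $t\ln(1/\epsilon)$ was found numerically in Ref. [11].

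### Exact postselection exponent

For the model of Ref. [5] we can also find the constant in the exponent. We promote $r$ to an arbitrary Hermitian operator $R$ on $N$ qubits,

$$H=\sigma_x\otimes\mathbb I+i\sigma_z\otimes R,\qquad \|R\|\le a,\qquad 0<a\le1. \tag{8}$$

A query is now a block encoding of $R/\Lambda$ with $\Lambda>1$, so that the same hardware could also encode values beyond the exceptional point. The operator $R$ is never diagonalized.

**Result 3.** *Fix $a$, $\Lambda$, $g>1$ and $0<\epsilon<1$. Let $\alpha_{\min}$ be the infimum of the overhead over simulators of the class (8) with $Q=\lfloor gt\rfloor$ queries. Then*

$$\Gamma\equiv\lim_{t\to\infty}\frac{\ln\alpha_{\min}}t=g\int_a^{b_*}\sqrt{\frac{b_*^2-x^2}{(x^2-a^2)(\Lambda^2-x^2)}}\,dx, \tag{9}$$

$$b_*^2=\sup_{0\le x<a}\left[x^2+\frac{x^2(a^2-x^2)(\Lambda^2-x^2)}{g^2(1-x^2)}\right]. \tag{10}$$

*For any larger exponent there is a simulator whose error is exponentially small in $t$ for all $\|R\|\le a'$, where $a'>a$ does not depend on $t$.*

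For $a<1$, Eq. (10) gives $b_*=a$, and hence $\Gamma=0$, exactly when

$$g\ge g_{\rm c}=a\sqrt{\frac{\Lambda^2-a^2}{1-a^2}}. \tag{11}$$

Thus the exponential cost of postselection disappears at a sharp threshold in the number of queries per unit time. The threshold diverges like the recurrence time as $a\to1$.

For $a=1$ the class contains the exceptional point, and by the last sentence of Result 3 the circuits also reach into the broken phase. With $\lambda=\sqrt{\Lambda^2-1}$ we have $b_*^2=1+\lambda^2/g^2$, and

$$\Gamma=\int_0^{\pi/2}\frac{\lambda g\cos^2\phi\;d\phi}{\sqrt{(g^2-\sin^2\phi)(g^2+\lambda^2\sin^2\phi)}},\qquad \frac{\pi\lambda}{4\sqrt{g^2+\lambda^2}}\le\Gamma\le\frac{\pi\lambda}{4\sqrt{g^2-1}}. \tag{12}$$

For large $g$ the optimal postselection factor is therefore $\alpha^{-2}\approx\exp(-\pi\lambda t^2/2Q)$, to leading order in the exponent.

Methods based on a lossy shift give $e^{-2t}$ here. That factor cannot be avoided when only the norm of the anti-Hermitian part is known [12], but our circuits use the structure (8). For example, take $\Lambda=1.3$, the largest $r$ measured in Ref. [5], and $g=10$. Then Eq. (12) gives $\Gamma<0.066$, a decay more than fifteen times slower. A frontier between degree and normalization, also involving elliptic integrals, was recently obtained for the different problem of matrix inversion [24].

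### Cost of observing the populations

Equation (2) asks for the whole propagator with a common overhead. An experiment may need only the normalized population $p_0(r,t)$ of the state $|0\rangle$ under $H_{\rm q}$, starting from $|0\rangle$. Let a query be the real rotation by the angle $\theta=\arccos(r/\Lambda)$, which block-encodes $r/\Lambda$.

**Result 4.** *Consider any protocol with at most $Q$ queries that outputs a success flag and one bit. Suppose that for every $r\in[0,1]$ it succeeds with probability $P(r)>0$, and that the conditional probability of the outcome $0$ is within $1/8$ of $p_0(r,t)$. Then*

$$P(1)\le8e^{-k},\qquad k=\Big\lfloor\min\Big(\frac t\pi,\frac{\lambda t^2}{54\,Q}\Big)\Big\rfloor. \tag{13}$$

The protocol may use feed-forward, repetition, amplitude amplification or an $r$-dependent normalization. None of these removes the exponent $t^2/Q$.

## Conclusion

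We have extended the simulation of $\mathcal{PT}$-symmetry breaking of Ref. [5] to interacting many-qubit systems, with the same postselection overhead and without a classical solution of the dynamics. Equation (6) gives the optimal cost near exceptional points of every fixed order, and Eq. (9) gives the exact optimal exponent for the model (8).

The lower bounds concern circuits that learn about the Hamiltonian through queries. For a single qubit with known $r$, a compiled circuit remains cheaper. We have not optimized the constants in Eq. (6), and the exact exponent deep in the broken phase remains open.

## Methods

The symbols $c$ and $C$ denote positive constants that may change from line to line.

### Construction of the dilation

We prove Result 1. Choose $0<\delta<1$ with $(1+\delta)^3\le\sqrt f$. Put

$$Z=-\gamma-iH,\quad G=1+Z,\quad h=t/D,\quad q=1-h,\quad Y=1+hZ=q+hG,$$

where $D$ is a power of two. Note that $\|Z\|,\|G\|\le2$, and $\|Y-e^{hZ}\|\le4h^2$ for $h\le1/2$.

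Expand $Y^j$ in powers of $Y-e^{hZ}$, and bound each intermediate propagator by $m(t)$. For $j\le D$ and $4ht\,m(t)\le1$ this gives

$$\|Y^j-e^{jhZ}\|\le m(t)\big[(1+4h^2m(t))^D-1\big]\le8ht\,m(t)^2. \tag{14}$$

We choose $D$ so that the right side is at most $\min(1/t,\delta\epsilon e^{-\gamma t}/4)$. This is possible with $\ln D=O(\ln(t\alpha^2/\epsilon))$, and it ensures $\|Y^D\|\le\beta/(1+\delta)^2$.

Introduce a clock with states $|0\rangle,\dots,|D-1\rangle$. For $y=q$ or $y=Y$ define

$$L_y=\sqrt h\sum_j|j\rangle\otimes y^j,\quad L'_y=\sqrt h\sum_j\langle j|\otimes y^{D-1-j},\quad V_y=h\sum_{l<j}|j\rangle\langle l|\otimes y^{j-1-l}.$$

Add an input state and an output state to the clock. For $\mu\ge1$, in the order (input, clock, output),

$$\mathcal B=\begin{pmatrix}\mu^{-1}&0&0\\-L_q&\mathbb I-V_qG&0\\-q^D&-L'_qG&\mu^{-1}\end{pmatrix},\qquad \mathcal B^{-1}=\begin{pmatrix}\mu&0&0\\ \mu L_Y&\mathbb I+V_YG&0\\ \mu^2Y^D&\mu L'_YG&\mu\end{pmatrix}. \tag{15}$$

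Each block of $\mathcal B\mathcal B^{-1}=\mathbb I$ follows from the telescoping identity $Y^j-q^j=h\sum_{l<j}q^{j-1-l}GY^l$. The weights $\mu$ are a two-sided version of block preconditioning [17].

The operators $L_q$, $L'_q$ and $V_q$ have norm at most one and do not involve $H$. The first two have geometric amplitudes, so they are subnormalized product states of the clock qubits. The third is a combination of truncated shifts with geometric weights of sum at most one, and is realized by a product state and an adder. Summing the terms of $\mathcal B$, we block-encode $\mathcal B/7$ with one query and $O(\ln D)$ gates.

We have $\|V_Y\|\le h\sum_j\|Y^j\|$ and $\|L_Y\|^2,\|L'_Y\|^2\le h\sum_j\|Y^j\|^2$. By Eq. (14), and because $m_1,m_2\ge1/2$, these sums are $O(m_1)$ and $O(m_2^2)$. Hence

$$\|\mathcal B^{-1}\|\le\frac{\mu^2\beta}{(1+\delta)^2}+C(m_1+\mu m_2).$$

Take $\mu$ to be a sufficiently large multiple of $1+\sqrt{m_1/\beta}+m_2/\beta$. Then

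$$\|\mathcal B^{-1}\|\le\chi\equiv\frac{\mu^2\beta}{1+\delta}=O(\beta+m_1+m_2^2/\beta).$$

By Supplementary Note 2, $\mathcal B^{-1}/(\mu^2\beta)$ can be block-encoded to accuracy $\epsilon/2\alpha$ with $O(\chi\ln(\alpha/\epsilon))$ queries. We prepare the input state and postselect on the output state. This selects the corner $Y^D/\beta=e^{\gamma t}Y^D/\alpha$, and Eq. (14) then gives Eq. (2). ∎

### Upper bound near an exceptional point

Write $\tau=t/A$ and $\ell=\min(T,\tau)$. Define $A_1$ by $\alpha e^{-\kappa t}=e^{A_1}\ell^{n-1}$. Since $\ell\le\min(t,T)\le A\ell$, we have $A\le A_1\le CA$.

Take $\gamma=\kappa+A_1/t$, which is at most one if $C_0$ is large. Then $\beta=\ell^{n-1}$ and

$$m(s)e^{-\gamma s}\le K(1+\ell)^{n-1}(1+s/\tau)^{n-1}e^{-s/\tau}.$$

It follows that $m_1=O(\tau\ell^{n-1})$ and $m_2^2=O(\tau\ell^{2n-2})$. Equation (4) gives $Q=O(\tau\ell^{n-1}\ln(\alpha/\epsilon))$, which is the upper bound in Eq. (6).

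### The test Hamiltonians

For the lower bound we use a chain of $n$ sites, close to an exceptional point, to amplify a weak copy of $H_{\rm q}$.

Choose distinct real numbers $d_1,\dots,d_n$ and put $\Pi(z)=\prod_j(z-d_j)$. We require the numbers $v_j=1/\Pi'(d_j)$ to be distinct. A generic choice works, because $\Pi'(d_i)-\Pi'(d_j)$ is a nonzero polynomial in the $d$'s. This is clear for $n=2$, and for $n>2$ it is seen by setting $d_i$ equal to a third root. The largest $v_j$, denoted $v_*$, is positive.

The matrix

$$X(\xi)=\sum_jd_j|j\rangle\langle j|+\sum_{j<n}|j\rangle\langle j+1|+\xi|n\rangle\langle1|$$

has $\det(z-X)=\Pi(z)-\xi$ and $\langle1|(z-X)^{-1}|n\rangle=1/(\Pi(z)-\xi)$. For small $\xi_0$ and $|\xi|\le10\xi_0$, its eigenvalues $E_j(\xi)=d_j+v_j\xi+O(\xi^2)$ are simple and its spectral projectors are bounded. The eigenvalues are real for real $\xi$.

Let $J$ be a large constant. The constants are fixed in the order $\xi_0$, $K$, $J$, $C_0$, and $c,C$ do not depend on $J$ or $C_0$. Set

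$$\Delta=J/\ell,\qquad \xi_1=\xi_0\ell/\tau\le\xi_0,\qquad k=\Delta t\,\xi_1=\xi_0JA.$$

Since $\Delta\le J/C_0$, it is as small as we wish. With $S={\rm diag}[(8\Delta)^j]$, the chain is $H_{\rm c}(\xi)=\Delta\,SX(\xi)S^{-1}$. Its superdiagonal entries equal $1/8$. We attach two qubits and define

$$H(x)=\big[H_{\rm c}(0)\otimes\mathbb I+\zeta\,|n\rangle\langle1|\otimes w(x)\big]\otimes\mathbb I+i\kappa\,\mathbb I\otimes\mathbb I\otimes\sigma_z, \tag{16}$$

$$\zeta=\Delta(8\Delta)^{n-1}\xi_1=\frac{\xi_0J(8J)^{n-1}}{\tau\ell^{n-1}}. \tag{17}$$

The bracket is $H_{\rm c}(\xi)$ with $\xi$ replaced by the matrix $\xi_1w$. We use two families, $w(x)=x\mathbb I$ and $w(x)=H_{\rm q}(x)$. For real $x$ both are $\mathcal{PT}$-symmetric, with $\mathcal P=\mathbb I\otimes\sigma_x\otimes\sigma_x$ and $\mathcal T$ the complex conjugation. Also $\|H(z)\|\le1/2$ for complex $|z|\le4$. Uncoupled sites are added to the chain to fill $N$ qubits.

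We check that both families obey Eq. (5) for $x\in I=[-1/2,1/2]$. For real $|\xi|\le\xi_0$ the matrix $e^{-i\Delta sX}$ is bounded. For $j>i$ its $(i,j)$ entry is $O(\min(1,\Delta s)^{j-i})$, because $(X^l)_{ij}=0$ for $l<j-i$. Conjugation by $S$ multiplies the $(i,j)$ entry by $(8\Delta)^{i-j}$. Since $8\Delta\le1$ and $1/\Delta\le T$,

$$\|e^{-iH_{\rm c}s}\|\le C[1+\min(s,T)]^{n-1},$$

with $C$ depending only on $n$. For $x\in I$, $w(x)$ has real eigenvalues in $[-1,1]$ and an eigenbasis of condition number at most $\sqrt3$. Thus Eq. (5) holds for large $K$.

In the sector $\sigma_z=+1$ of the last qubit, the block $\langle1|e^{-iH(x)t}|n\rangle$ equals $e^{\kappa t}(8\Delta)^{1-n}\varphi(w(x))$. Here $\varphi(w)=\langle1|e^{-i\Delta tX(\xi_1w)}|n\rangle$ is an entire function. Summing the residues of the resolvent gives, for scalar $|w|\le10$,

$$\varphi(w)=\sum_j\big[v_j+O(\xi_0|w|)\big]\exp\!\Big\{-i\Delta t\,d_j-ik\big[v_jw+O(\xi_0|w|^2)\big]\Big\}. \tag{18}$$

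In particular $|\varphi(w)|\le Ce^{Ck}$ there. We take $\xi_0$ so small that at $w=i\sqrt3$ the term with $v_*$ grows strictly faster in $k$ than all the others, and faster than $e^{3v_*k/2}$. Then, for large $k$,

$$|\varphi(i\sqrt3)|\ge e^{v_*k}. \tag{19}$$

### Lower bound near an exceptional point

The argument is an analytic form of the polynomial method [25]. We run a given simulator on

$$O(z)=\begin{pmatrix}H&\sqrt{1-HH^\#}\\ \sqrt{1-H^\#H}&-H^\#\end{pmatrix},\qquad H=H(z),\quad H^\#=H(\bar z)^\dagger.$$

This matrix is unitary for real $z$. The binomial series shows that it is analytic for $|z|\le4$, with $\|O(z)-O(0)\|\le C\zeta$. The same holds for $O(\bar z)^\dagger$. The circuit therefore continues analytically to this disc, where its norm is at most $e^\Omega$ with $\Omega=CQ\zeta$.

Define

$$e^{A_2}=\alpha e^{-\kappa t}(8\Delta)^{n-1},\qquad \epsilon'=\epsilon e^{-\kappa t}(8\Delta)^{n-1}\le8\Delta.$$

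Then $1\le A_2=A_1+(n-1)\ln8J\le CA\ln J$. Hence $k/A_2$ is as large as we wish when $J$ is large.

Let $F(z)$ be $e^{A_2}$ times the block of $\langle0|U|0\rangle_{\rm a}$ that corresponds to $\varphi$. It has three properties:

- $\|F\|\le e^{A_2}$ for real $z$;
- $\|F\|\le e^{A_2+\Omega}$ on the disc;
- $\|F(x)-\varphi(w(x))\|\le\epsilon'$ for $x\in I$.

*Step 1: oscillation.* Take $w=x\mathbb I$. Since $\|F\|\le C$ on $I$, Supplementary Note 3 gives $\|F(z)\|\le Ce^{(A_2+\Omega)|{\rm Im}\,z|}$ for $|z|\le1/4$. Cauchy's estimate on circles of radius $1/[8(A_2+\Omega)]$ yields

$$\|F'(x)\|\le C(A_2+\Omega),\qquad -1/8\le x\le1/8.$$

On the other hand, for $0\le y\le1$, Eq. (18) gives

$$\varphi(y/k)=\sum_jv_je^{-i\Delta td_j}e^{-iv_jy}+O(1/k).$$

The frequencies $v_j$ are distinct and nonzero, so the sum is not constant in $y$ for any choice of the phases. The phases range over a compact set, so two values of the sum always differ by at least a fixed $c>0$. For large $k$ and small $\Delta$ this forces $A_2+\Omega\ge ck$. Taking $J$ large, we conclude that $\Omega\ge ck/2$.

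*Step 2: crossing the transition.* Take $w=H_{\rm q}(x)$ and put $F_1(z)=F(z)-\varphi(H_{\rm q}(z))$. On the disc $\|H_{\rm q}(z)\|\le5$, so the Taylor series of $\varphi$ gives $\|\varphi(H_{\rm q}(z))\|\le Ce^{Ck}$. By Step 1, $\|F_1\|\le e^{A_2+C\Omega}$ on the disc. On $I$ we have $\|F_1\|\le\epsilon'$.

The point $z=2$ lies in the broken phase, where $H_{\rm q}$ has the eigenvalue $i\sqrt3$. The simulator need not be correct there, but it is still unitary. By Eq. (19), for large $J$,

$$\|F_1(2)\|\ge e^{v_*k}-e^{A_2}\ge e^{A_2}.$$

Supplementary Note 3 now gives $e^{A_2}\le\epsilon'^{\,1/5}e^{4(A_2+C\Omega)/5}$. Since $e^{A_2}/\epsilon'=\alpha/\epsilon$, this says $\ln(\alpha/\epsilon)\le CQ\zeta$. Together with Eq. (17), it is the lower bound in Eq. (6). ∎

### The potential

The proof of Result 3 uses classical tools of logarithmic potential theory [26]. Since $g>1$, Eq. (10) gives $a\le b_*<\Lambda$. For $a<b<\Lambda$ let $\Sigma=[-a,a]\cup\{x\in\mathbb R:b\le|x|\le\Lambda\}$ and

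$$\mathcal G(z)=\frac{\sqrt{z-b}\sqrt{z+b}}{\sqrt{z-a}\sqrt{z+a}\sqrt{z-\Lambda}\sqrt{z+\Lambda}},\qquad \nu(x)=\frac1\pi\sqrt{\frac{b^2-x^2}{(a^2-x^2)(\Lambda^2-x^2)}},$$

with principal branches. The function $\mathcal G$ is analytic off $\Sigma$ and behaves as $1/z$ at infinity. Its boundary value from above on $\Sigma$ is $-i\pi\nu$. By Cauchy's formula, $\mathcal G(z)=\int_\Sigma\nu(x)dx/(z-x)$, and $\nu$ is a probability density.

The potential $u(z)=\int_\Sigma\ln|z-x|\,\nu(x)dx-u_0$ is continuous and even, and it is harmonic off $\Sigma$. Its derivative along the real axis is ${\rm Re}\,\mathcal G$, which vanishes on $\Sigma$. We fix $u_0$ so that $u=0$ on $[-a,a]$. Then $u$ increases across $(a,b)$, and on the outer intervals it equals

$$u_b=\int_a^b\mathcal G\,dx=(b^2-a^2)\int_0^{\pi/2}\frac{\cos^2\phi\,d\phi}{x\sqrt{\Lambda^2-x^2}},\qquad x^2=a^2+(b^2-a^2)\sin^2\phi. \tag{20}$$

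This is continuous in $b$ and vanishes as $b\to a$. Equation (9) states that $\Gamma=gu_{b_*}$, and Eq. (20) turns it into Eq. (12) when $a=1$.

### A circuit that attains the exponent

Let $b_*<b<\Lambda$. Consider the ellipse $z=a\cos(\phi+iy)$ with small $y>0$, and put $x=a\cos\phi$. Integrating $\mathcal G$ and expanding $\omega=\sqrt{1-z^2}$ gives, uniformly in $\phi$,

$$u=y\sqrt{\frac{b^2-x^2}{\Lambda^2-x^2}}+O(y^2),\qquad |{\rm Im}\,\omega|=y|x|\sqrt{\frac{a^2-x^2}{1-x^2}}+O(y^2).$$

For $a=1$ we use $\omega=\pm\sin(\phi+iy)$, and the last square root equals one.

The condition $b>b_*$ says precisely that $g$ times the first coefficient exceeds the second for all $|x|\le a$. We can therefore fix two thin ellipses, disjoint from $\Sigma$, on which

$$|{\rm Im}\,\omega|+2c\le gu\le gu_b. \tag{21}$$

Split $\Sigma$ into $Q$ consecutive pieces of equal $\nu$-mass and pick a point $x_j$ in each. Put $W(z)=e^{-Qu_0}\prod_j(z-x_j)$. The distribution of the $x_j$ converges weakly to $\nu$, so $Q^{-1}\ln|W|\to u$ uniformly on the ellipses.

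Moreover, $Q^{-1}\ln|W|\le u+o(1)$ uniformly on $[-\Lambda,\Lambda]$. To see this, bound the kernel from above by the continuous kernel $\ln\max(|z-x|,\rho)$, let $Q\to\infty$, and then let $\rho\to0$ using Dini's theorem.

Let $\Phi(z)$ be any of the entire functions $\cos\omega t$, $\sin(\omega t)/\omega$ and $z\sin(\omega t)/\omega$. On the ellipses $|\Phi|\le(1+\Lambda t)e^{t|{\rm Im}\,\omega|}$. By Eq. (21), $|\Phi/W|\le e^{-ct}$ there for large $t$. Hermite's interpolation integral

$$p(x)=\frac1{2\pi i}\oint\frac{W(z)-W(x)}{z-x}\frac{\Phi(z)}{W(z)}dz=\Phi(x)\mathbf 1_{\rm inside}-\frac{W(x)}{2\pi i}\oint\frac{\Phi(z)\,dz}{W(z)(z-x)} \tag{22}$$

defines a polynomial of degree less than $Q$. It is the same for both ellipses, because $W$ has no zeros between them.

For each real $x$ we use the ellipse that is farther from $x$. The last term of Eq. (22) is then at most $\exp\{t[gu(x)-c+o(1)]\}$. Choose $a'>a$ such that $[-a',a']$ lies inside both ellipses and $gu\le c/2$ on it. On this interval $|p-\Phi|\le e^{-ct/3}$ for large $t$. On all of $[-\Lambda,\Lambda]$ we have $|p|\le e^{t[gu_b+o(1)]}$, where the first term of Eq. (22) is bounded by the maximum principle and Eq. (21).

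Taking real parts and projecting onto the parity of $\Phi$ preserves both bounds. We obtain three real polynomials $p_1,p_2,p_3$ of definite parity. By Eq. (1), applied to each eigenvalue of $R$,

$$\big\|e^{-iHt}-[\mathbb I\otimes p_1(R)-i\sigma_x\otimes p_2(R)+\sigma_z\otimes p_3(R)]\big\|\le3e^{-ct/3}.$$

We implement each term by singular value transformation (Supplementary Note 2) and add the three coherently. They share one alternating sequence of controlled queries, so $Q$ queries suffice. The overhead is $3\max_j\max_{[-\Lambda,\Lambda]}|p_j|\le e^{t[gu_b+o(1)]}$. Letting $b$ decrease to $b_*$ proves the upper bound and the last sentence of Result 3.

### Optimality of the exponent

If $b_*=a$, it is enough to note that $\alpha\ge1-\epsilon$, as follows from $R=0$. Otherwise fix $a<b<b_*$.

Run a simulator with $R=r\mathbb I$, encoded by the real rotation through $\pm\theta$, where $r=\Lambda\cos\theta$. Its amplitudes are trigonometric polynomials in $\theta$ of degree at most $Q$. Take the real part of the normalized trace of $\alpha\langle0|U|0\rangle_{\rm a}$, and average over the two signs. The result is a real polynomial $p(r)$ of degree at most $Q$ with

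$$|p|\le\alpha\ \text{ on }[-\Lambda,\Lambda],\qquad |p-\cos\omega t|\le\epsilon\ \text{ on }[-a,a].$$

Suppose that $\alpha\le e^{Qu_b}$. The function $\ln|p|-Qu$ is subharmonic off $\Sigma$, bounded above at infinity, and at most $\ln2$ on $\Sigma$. Hence $|p|\le2e^{Qu}$ in the whole plane.

Let $\varrho(x)=x/(\pi\sqrt{1-x^2})$, so that the extrema of $\cos\omega t$ have density $t\varrho$. By Eq. (10), the inequality $b<b_*$ means that $\varrho>g\nu$ somewhere in $(0,a)$. Thus $\varrho-g\nu\ge c$ on an interval $[x_0-2s_0,x_0+2s_0]\subset(0,a)$.

For large $t$, choose $x_t$ within $s_0$ of $x_0$ at which $|\cos\omega t|=1$. Then $|p(x_t)|\ge1-\epsilon$. The polynomial changes sign between consecutive extrema of the cosine. The number $\mathcal N(s)$ of its zeros within distance $s\le s_0$ of $x_t$ therefore satisfies

$$\mathcal N(s)\ge Q\,\nu_s+2cts-2,\qquad \nu_s=\int_{x_t-s}^{x_t+s}\nu\,dx.$$

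We apply Jensen's formula to $p$ and to $u$ on the disc of radius $s_0$ about $x_t$. Since $u(x_t)=0$, it gives

$$\int_0^{s_0}\frac{\mathcal N(s)}s\,ds\le\ln\frac2{1-\epsilon}+Q\int_0^{s_0}\frac{\nu_s}s\,ds.$$

The range $s<1/t$ contributes $O(1)$ on the right and a nonnegative amount on the left. The remaining range gives $2cs_0t-2\ln t\le O(1)$, which is false for large $t$. Hence $\alpha>e^{Qu_b}$ for every simulator once $t$ is large. Letting $b$ increase to $b_*$ completes the proof of Result 3. ∎

### The bound from populations

After measurements are deferred, all probabilities of the protocol are trigonometric polynomials in $\theta$ of degree at most $2Q$. Put

$$\mathcal S(\theta)=\Pr(\text{success},0)-\tfrac14\Pr(\text{success}).$$

Since $|\mathcal S|\le1$, Bernstein's inequality gives $|\mathcal S^{(k)}|\le(2Q)^k$.

By Eq. (1), the two amplitudes of the evolved state have moduli proportional to $|\sin(\omega t+\arcsin\omega)|$ and $|\sin\omega t|$. For $1\le j\le k$ we thus have $p_0=1$ at $\omega=j\pi/t$. We also have $p_0=0$ at some point strictly between $(j-1)\pi/t$ and $j\pi/t$.

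The function $\mathcal S$ is positive at the first point and negative at the second, so it has a zero $\theta_j$ between them. Let $\theta_0$ correspond to $r=1$. From $1-r\le\omega^2$ and $|d\theta/dr|\le1/\lambda$ we get $|\theta_j-\theta_0|\le j^2\pi^2/(\lambda t^2)$.

At $r=1$ we have $p_0=(1+t)^2/[(1+t)^2+t^2]>1/2$, so $\mathcal S(\theta_0)\ge P(1)/8$. The remainder formula for interpolation at the $k$ distinct zeros gives

$$\frac{P(1)}8\le\frac{(2Q)^k}{k!}\prod_{j=1}^k\frac{j^2\pi^2}{\lambda t^2}\le\Big(\frac{2\pi^2Qk}{\lambda t^2}\Big)^k\le e^{-k},$$

because $2e\pi^2<54$. This proves Result 4. ∎

## Supplementary Material

### Supplementary Note 1: Envelope of the single qubit

We have $\|H_{\rm q}\|=1+|r|$. For $|r|<1$, $|\sin(\omega s)/\omega|\le\min(s,1/\omega)$. For $|r|>1$ and $\kappa=\sqrt{r^2-1}$, $\sinh(\kappa s)/\kappa\le e^{\kappa s}\min(s,1/2\kappa)$. Equation (1) then gives

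$$\|e^{-iH_{\rm q}s}\|\le(1+|r|)\,[1+\min(s,T)]\,e^{\kappa s}.$$

In the unbroken phase $\kappa=0$ and $T=T_{\rm R}/\pi$, where $T_{\rm R}=\pi/\omega$ is the recurrence time of Ref. [5]. In the broken phase $T$ is the decay time $\tau_{\rm D}=1/2\kappa$. At the exceptional point $\kappa=0$ and $T=\infty$.

### Supplementary Note 2: Singular value transformation

We use three facts from Ref. [22]. All polynomials below are real and bounded by one on $[-1,1]$, and $0<\epsilon_1<1/2$.

(i) A polynomial of degree $d$ and definite parity can be applied to the singular values of a block-encoded matrix with $d$ alternating queries and a constant number of extra ancillas. For a Hermitian matrix this gives the ordinary polynomial of the matrix.

(ii) For $0<x_1\le1/2$ there is an odd polynomial $P_1$ of degree $O(x_1^{-1}\ln(1/\epsilon_1))$ that is within $\epsilon_1$ of $x_1/(2x)$ on $[x_1,1]$.

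(iii) For $0<x_2<x_3\le1/2$ there is an even polynomial $P_2$ of degree $O((x_3-x_2)^{-1}\ln(1/\epsilon_1))$ that is within $\epsilon_1$ of one on $[0,x_2]$ and within $\epsilon_1$ of zero on $[x_3,1]$.

The singular values of $\mathcal B/7$ lie in $[x_3,1]$ with $x_3=1/(7\chi)$. Take $x_1=x_3/2$, $x_2=x_3/(1+\delta/2)$ and $\epsilon_1\le\delta/8$, and form the odd polynomial

$$\frac{4P_1(1-P_2^2)}{1+\delta}.$$

Its modulus is at most $8\epsilon_1\le1$ on $[0,x_2]$, and at most $(1+\delta/2+4\epsilon_1)/(1+\delta)\le1$ on $[x_2,1]$. On $[x_3,1]$ it equals $x_3/[(1+\delta)x]+O(\epsilon_1)$. Applied to $\mathcal B^\dagger/7$, it block-encodes $\mathcal B^{-1}/[(1+\delta)\chi]$ to accuracy $O(\epsilon_1)$ with $O(\chi\ln(1/\epsilon_1))$ queries.

### Supplementary Note 3: The two-constants estimate

We need the following case of the classical two-constants theorem. Let $F$ be an analytic matrix function on $|z|\le4$. Suppose $\|F\|\le M_0$ on $I=[-1/2,1/2]$ and $\|F\|\le M_1$ on the disc, with $M_1\ge M_0$. Put

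$$\vartheta(z)=\frac{\ln|2z+\sqrt{4z^2-1}|}{\ln15},$$

with the branch for which $\vartheta\ge0$. This function vanishes on $I$ and is harmonic off $I$. It equals one on an ellipse of semi-major axis $(15+1/15)/4<4$.

For unit vectors $\psi$ and $\psi'$, the function $\ln|\langle\psi|F|\psi'\rangle|$ is subharmonic. The maximum principle therefore gives, inside the ellipse,

$$\|F(z)\|\le M_0\,(M_1/M_0)^{\vartheta(z)}.$$

Step 1 uses $\vartheta(z)\le|{\rm Im}\,z|$ for $|z|\le1/4$, which holds because $|\nabla\vartheta|=2/(|4z^2-1|^{1/2}\ln15)<1$ there. Step 2 uses $\vartheta(2)=\ln(4+\sqrt{15})/\ln15<4/5$.
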